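\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\half}{\tfrac12}

\title{\bfseries On semiclassical equivalence of pure spinor and\\
Green-Schwarz superstrings in type II\\ supergravity backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-loop equivalence of the Green-Schwarz and pure spinor formalisms,
known in $AdS_5\times S^5$, is extended to every bosonic background of type IIA
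and type IIB supergravity. It is shown to hold around any bosonic closed string
solution whose two null tangent vectors are nowhere zero, with no condition on
the Ramond-Ramond flux or on the induced metric. The pure spinor constraint and
the holonomy of the spin connection are both kept exactly. The pure spinors and
the surplus fermions form a current algebra of level zero, and an $E_6$ theta
function identity shows that its character is that of the reparameterization
ghosts. For rigid strings it follows that the one-loop corrections to spacetime
energies agree.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about quantum strings in Ramond-Ramond backgrounds has
been found, or tested, by expanding around classical solutions. Such
computations are nearly always done in the Green-Schwarz
formalism~\cite{GS,GHMNT}, along the lines of~\cite{DGT,FT}. The pure spinor
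formalism~\cite{B00} is defined in the same backgrounds~\cite{BH} and requires
no gauge fixing. However, it has more fermions, no reparameterization ghosts,
and a set of bosonic ghosts with a non-linear constraint, so it is not evident
that it gives the same answers.

In this article we show that the two formalisms agree at one loop in an
arbitrary bosonic type II supergravity background.

Let us first recall what is known. In flat space the two formalisms have been
related in~\cite{BM,AK}. In $AdS_5\times S^5$, a circular string was quantized
with pure spinors in~\cite{VM}. Aisaka, Bevilaqua and Vallilo~\cite{ABV} then
matched the one-loop partition functions for strings in
$\mathbb{R}_t\times S^2$, and the one-loop energies for those that are rigid.
Cagnazzo, Sorokin, Tseytlin and Wulff~\cite{CSTW} extended the matching of
partition functions to generic solutions in $AdS_5\times S^5$. Their argument
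needs the induced metric and a certain matrix built from the curvature to be
invertible, and the remaining cases were discussed through examples and limits.
Tonin~\cite{Tonin} recovered the result by expanding around non-zero ghosts and
discarding BRST exact terms, and identified fields with the weights of the $bc$
ghosts. To our knowledge these are the most general results available. A
comparison at two loops has not been made~\cite{Ts26}.

We go beyond these works in two respects. The first is generality. We allow
three-form flux, a varying dilaton and a Ramond-Ramond bispinor of any rank, and
we use neither a coset structure nor unbroken supersymmetry. This covers, for
example, $AdS_4\times\mathbb{CP}^3$, $AdS_3\times S^3\times T^4$ with mixed flux
and $AdS_2\times S^2\times T^6$, where the bispinor is degenerate and the second
order action used in~\cite{ABV,CSTW} does not exist. Folded and point-like
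strings need no separate treatment.

The second concerns the ghosts. In~\cite{ABV,CSTW} the spin connection is
removed from the ghosts and the surplus fermions by a field redefinition, after
which massless determinants are counted. The redefinition exists locally, but it
has a Jacobian and in general does not respect the periodicities of the fields.
Nor can this be repaired by twisting eleven free ghosts, because the eleven
components of a pure spinor do not transform linearly. We keep both the
constraint and the connection, and prove that the dependence on the connection
cancels.

Several ingredients are borrowed. The BRST invariant momenta of
subsection~\ref{sec:split} appear in~\cite{Tonin}, and the shift that isolates
the Green-Schwarz fermions is of the kind used in~\cite{BM,CSTW}. The ghosts are
quantized as a curved $\beta\gamma$ system~\cite{Nek}, by the rules of Aisaka,
Arroyo, Berkovits and Nekrasov~\cite{AABN}. The lightcone twist that we use is
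also due to~\cite{AABN}, where the flat space spectrum was verified through the
fifth level and discussed cohomologically. The $E_6$ formula for the ghost
character was found by Eager, Lockhart and Sharpe~\cite{ELS}, who checked it
through the same level. We derive it to all levels from the rules
of~\cite{AABN}, so that our argument does not rest on a finite order check.

\bigskip
The article is organized as follows. Section~\ref{sec:classical} describes the
actions and the classical solutions. Section~\ref{sec:semi} contains the proof,
and its result is equation~\eqref{eq:main}. Section~\ref{sec:concl} gives a
summary and says what is left open. Notation is collected in an appendix.

\section{Classical superstrings in a type II background}
\label{sec:classical}

We begin with the facts about the two sigma models that will be needed.

\subsection{Green-Schwarz and pure spinor actions}

Fix a solution of type IIA or IIB supergravity with vanishing gravitini and
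dilatini, and let $S_{\rm GS}$ be the Green-Schwarz action in conformal gauge.
The pure spinor action is~\cite{BH}
\begin{equation}
\label{eq:BH}
S_{\rm PS}=S_{\rm GS}+\frac{1}{\pi\alpha'}\int\dd^2\sigma\,\bigl(
d_\alpha E_-^\alpha+\wh d_{\hat\alpha}E_+^{\hat\alpha}
+d_\alpha P^{\alpha\hat\beta}\wh d_{\hat\beta}
+w\nabla_-\lambda+\wh w\,\wh\nabla_+\wh\lambda+\cdots\bigr),
\end{equation}
with $\lambda\gamma^a\lambda=\wh\lambda\gamma^a\wh\lambda=0$. Here $E^\alpha$
and $E^{\hat\alpha}$ are the fermionic supervielbeins, and $P$ is the
Ramond-Ramond bispinor including its dilaton factor. The dots are couplings of
the form $d\wh N$, $\wh dN$ and $N\wh N$, where $N$ and $\wh N$ are the Lorentz
currents of the ghosts. They are at least cubic in fields that will vanish
classically. The Fradkin-Tseytlin term vanishes on our flat worldsheet. The BRST
charges are $\oint\lambda d$ and $\oint\wh\lambda\wh d$.

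At $\theta=\wh\theta=0$, the connections $\nabla$ and $\wh\nabla$ are the two
metric connections with torsion $\pm H$. To first order in the fermions, the
supervielbeins are the Killing spinor derivatives~\cite{CLPS,Wulff}
\begin{equation}
\label{eq:KS}
\cD\theta=\nabla\theta+P\rho\,\wh\theta,\qquad
\cD\wh\theta=\wh\nabla\wh\theta-P^{T}\!\rho\,\theta,\qquad
\rho\equiv e^a\gamma_a ,
\end{equation}
and the part of the Green-Schwarz Lagrangian quadratic in fermions is
\begin{equation}
\label{eq:LGS}
L_F^{\rm GS}=\half\theta\rho_+\cD_-\theta+\half\wh\theta\rho_-\cD_+\wh\theta
=\half\theta\rho_+\nabla_-\theta+\half\wh\theta\rho_-\wh\nabla_+\wh\theta
+\theta\rho_+P\rho_-\wh\theta .
\end{equation}
Constant factors have been absorbed into the spinors and into $P$. The explicit
form of $P$ will play no role.

\subsection{Classical solutions}
\label{sec:sol}

Consider a bosonic solution $x^m(\tau,\sigma)$ on the cylinder. Its tangent
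vectors $e_\pm^a=\partial_\pm x^me_m^a$ obey the equations of motion and the
Virasoro conditions
\begin{equation}
\label{eq:eom}
\nabla_-e_+=0,\qquad \wh\nabla_+e_-=0,\qquad e_+\cdot e_+=e_-\cdot e_-=0 .
\end{equation}
With all fermions and ghosts set to zero, it is a BRST invariant solution
of~\eqref{eq:BH}. Our only assumption on the solution is that
\begin{equation}
\label{eq:reg}
e_+\text{ and }e_-\text{ are future directed and nowhere zero.}
\end{equation}
This makes the rank of the kappa symmetry constant, which the Green-Schwarz
expansion itself requires. It is automatic if a time coordinate obeys
$t=\kappa\tau$ with $\kappa>0$. The conformal factor $e_+\cdot e_-$ of the
induced metric may vanish, even identically.

We call a solution \emph{rigid} if $\partial_\tau x^m=\xi^m(x)$ for a Killing
vector $\xi$ that preserves all background fields. Rigidity will be used only in
statements about energies.

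\subsection{Adapted frames}
\label{sec:frames}

Hatted and unhatted spinors may be referred to different Lorentz frames, with
$P$ transformed accordingly. We call a spin frame for the unhatted spinors
\emph{adapted} if $e_+^a$ equals a fixed null vector in it, normalized so that
\begin{equation}
\label{eq:rho}
\rho_+=\begin{pmatrix}1_8&0\\0&0\end{pmatrix}
\quad\text{on}\quad\mathbf{16}=\mathbf 8_s\oplus\mathbf 8_c .
\end{equation}
The Lorentz group is transitive on non-zero future null vectors. Hence
by~\eqref{eq:reg} the adapted frames form a principal bundle over the
worldsheet, whose group is the little group $Spin(8)\ltimes\mathbb{R}^8$. This
group is connected, so a smooth adapted frame periodic in $\sigma$ exists. For a
rigid solution we choose it at $\tau=0$ and transport it by the isometry, which
makes all coefficients below independent of $\tau$.

Since $\nabla_-e_+=0$, the connection in $\nabla_-$ takes values in the Lie
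algebra of the little group. Therefore
\begin{equation}
\label{eq:conn}
\nabla_-=\begin{pmatrix}D_-&0\\B&D_-\end{pmatrix},\qquad
D_-=\partial_-+A,\qquad A(\tau,\sigma)\in\mathfrak{so}(8),
\end{equation}
where $B(\tau,\sigma)$ is a null rotation. In the same way $e_-$ defines a frame
for the hatted spinors, together with $\wh D_+$, $\wh A$ and $\wh B$.

The connection $A$ matters already in $AdS_5\times S^5$. Take the circular
string~\cite{FT2}
\begin{equation}
t=\kappa\tau,\qquad\psi=\frac\pi4,\qquad\phi_{1,2}=\Omega\tau\pm k\sigma,
\qquad\kappa^2=\Omega^2+k^2
\end{equation}
on the sphere $\dd\psi^2+\cos^2\!\psi\,\dd\phi_1^2+\sin^2\!\psi\,\dd\phi_2^2$.
Along $\partial_\tau-\partial_\sigma$ the spin connection is a constant rotation
of three directions, with components $(\Omega\mp k)/\sqrt2$ and hence with
angular velocity $\kappa$. So spinors obeying $D_-\chi=0$ have frequencies
$n\pm\kappa/2$, $n\in\mathbb{Z}$, in the frame where the fluctuation Hamiltonian
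is conserved. Their zero-point energy depends on $\kappa$, and a count of fields
does not show that it cancels.

\section{Semiclassical superstrings in a type II background}
\label{sec:semi}

Our goal is to show that the fields which the pure spinor formalism has in
addition to the Green-Schwarz bosons and fermions contribute exactly as the $bc$
ghosts do.

The argument runs as follows. We write down the quadratic actions and relate
their Hamiltonians to spacetime energies. A linear change of variables then
splits the pure spinor action into the Green-Schwarz action, an extra chiral
sector, and couplings that drop out of traces. We compute the character of the
extra sector and find that of the $bc$ system. Finally we show that this is not
changed by the coupling to an arbitrary connection $A(\tau,\sigma)$.

\subsection{Quadratic fluctuations}

Bosonic and fermionic fluctuations do not mix at quadratic order, and
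by~\eqref{eq:BH} the bosonic ones have the same action in the two formalisms.

\paragraph{Green-Schwarz}
In the adapted frames write $\theta=(u,T)$ and $\wh\theta=(\wh u,\wh T)$, and
split $P$ into $8\times8$ blocks $P_{ij}$. Then~\eqref{eq:LGS} becomes
\begin{equation}
\label{eq:LGS2}
L_F^{\rm GS}(u,\wh u)=\half uD_-u+\half\wh u\wh D_+\wh u+uP_{11}\wh u .
\end{equation}
The fields $T$ and $\wh T$ are absent, and kappa symmetry sets them to zero. As
usual~\cite{DGT,FT}, the one-loop theory consists of the ten bosons, the
fermions~\eqref{eq:LGS2} and free $bc$ ghosts.

\paragraph{Pure spinor}
From~\eqref{eq:BH} and~\eqref{eq:KS}, the fermions and ghosts have the
Lagrangians
\begin{equation}
\label{eq:LPS}
L_F^{\rm PS}=L_F^{\rm GS}+d\,\cD_-\theta+\wh d\,\cD_+\wh\theta+dP\wh d,
\qquad
L_G=w\nabla_-\lambda+\wh w\,\wh\nabla_+\wh\lambda .
\end{equation}
The pure spinor constraint is homogeneous, so expanding around $\lambda=0$ does
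not linearize it. The ghosts form the full curved $\beta\gamma$ system already
at one loop.

It is important that the same $P$ and $\nabla$ occur in~\eqref{eq:BH} and
in~\eqref{eq:KS}. This is part of the constraints of~\cite{BH}, and it can be
checked in our normalization as follows. Put $P'$ in the term $dP\wh d$ and
$\nabla'$ in $L_G$. The linearized left BRST transformation has
$\delta\theta=\epsilon\lambda$, $\delta d\propto\rho_+\delta\theta$ and
$\delta w\propto d\,\epsilon$. Using~\eqref{eq:eom}, the Lagrangian varies by a
total derivative plus
\begin{equation}
(\delta d+\rho_+\delta\theta)\cD_-\theta
+(\delta\theta\rho_+P+\delta d\,P')\wh d
+d\nabla_-\delta\theta+\delta w\nabla'_-\lambda .
\end{equation}
Pure spinors span the spinor space, so invariance requires
$\delta d=-\rho_+\delta\theta$, $\nabla'=\nabla$ and $\rho_+(P-P')=0$. Locally
there are solutions through any point with any null $e_+$, and hence $P'=P$.

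\subsection{Spacetime energy and the fluctuation Hamiltonian}
\label{sec:energy}

For a rigid solution with
$\xi=\kappa\partial_t+\sum_i\Omega_i\partial_{\phi_i}$, the one-loop corrections
to the energy and angular momenta of a physical state obey
\begin{equation}
\label{eq:EH}
\kappa\,\Delta E-\sum_i\Omega_i\,\Delta J_i=\langle H_2\rangle
\end{equation}
in either formalism. Here $H_2$ is the Hamiltonian of the quadratic action in
the frame that moves with $\xi$. Relations of this type were obtained by
explicit expansion in~\cite{FT} and, for pure spinors in
$\mathbb{R}_t\times S^2$, in~\cite{ABV}.

The standard argument for a relative equilibrium gives~\eqref{eq:EH} in any
background. Let $H$ be the full worldsheet Hamiltonian, and let
$\cQ_\xi=-\kappa E+\sum_i\Omega_iJ_i$ be the Noether charge of $\xi$. Then
$H-\cQ_\xi$ generates time evolution followed by the inverse isometry. A rigid
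solution is a fixed point of this flow, and hence a critical point of
$H-\cQ_\xi$ on phase space. So the expansion of $H-\cQ_\xi$ has no linear term,
and its quadratic term is the generator of the linearized flow:
\begin{equation}
H-\cQ_\xi=-\cQ_\xi^{\rm classical}+H_2+O(\sqrt{\alpha'}).
\end{equation}
Imposing the mass shell condition $H=0$ gives~\eqref{eq:EH}. In the
Green-Schwarz formalism this condition is a Virasoro constraint. In the pure
spinor formalism we impose it on physical states as well. It follows from BRST
invariance whenever a $b$ ghost is available, as in~\cite{BMaz}. The ordering
constant in $H_2$ is read off from the partition function, to which we now turn.

\subsection{Separating the Green-Schwarz fermions}
\label{sec:split}

Introduce the BRST invariant momenta $p=d+\rho_+\theta$ and
$\wh p=\wh d+\rho_-\wh\theta$. The four terms of~\eqref{eq:LPS} that contain $P$
are
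\[
\theta\rho_+P\rho_-\wh\theta+dP\rho_-\wh\theta+\theta\rho_+P\wh d+dP\wh d
=pP\wh p ,
\]
and therefore
\begin{equation}
\label{eq:Lp}
L_F^{\rm PS}=p\nabla_-\theta-\half\theta\rho_+\nabla_-\theta
+\wh p\,\wh\nabla_+\wh\theta-\half\wh\theta\rho_-\wh\nabla_+\wh\theta+pP\wh p .
\end{equation}
In $AdS_5\times S^5$, eliminating $p$ and $\wh p$ gives the second order action
of~\cite{ABV,CSTW}. We keep them, so $P$ is never inverted.

In the adapted frame define
\begin{equation}
\label{eq:vars}
p=(S,\Pi),\qquad\theta=(S+\chi,\,T),
\end{equation}
and likewise for the hatted fields. The map
$(d,\theta)\mapsto(S,\Pi,\chi,T)$ is invertible and has constant coefficients.
By~\eqref{eq:rho} and~\eqref{eq:conn}, the first two terms of~\eqref{eq:Lp} are
\[
SD_-(S+\chi)-\half(S+\chi)D_-(S+\chi)+\Pi D_-T+\Pi B(S+\chi).
\]
Since $\chi D_-S$ equals $SD_-\chi$ up to a total derivative, the mixed kinetic
terms cancel. We obtain
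\begin{equation}
\label{eq:split}
L_F^{\rm PS}+L_G=L_F^{\rm GS}(S,\wh S)+L_{\rm ex}+\wh L_{\rm ex}+L_{\rm mix},
\end{equation}
where, with $\lambda=(\lambda_s,\lambda_c)$ and $w=(w_s,w_c)$,
\begin{align}
L_{\rm ex}&=-\half\chi D_-\chi+\Pi D_-T+wD_-\lambda,\label{eq:Lex}\\
L_{\rm mix}&=\Pi B(S+\chi)+w_cB\lambda_s
+\wh\Pi\wh B(\wh S+\wh\chi)+\wh w_c\wh B\wh\lambda_s\nonumber\\
&\quad+SP_{12}\wh\Pi+\Pi P_{21}\wh S+\Pi P_{22}\wh\Pi .\label{eq:Lmix}
\end{align}
Thus the BRST invariant fields $(S,\wh S)$ have precisely the Green-Schwarz
action. All fermionic kinetic terms are now canonical, and the state spaces are
\begin{equation}
\cH_{\rm GS}=\cH_0\otimes\cH_{bc}\otimes\wh\cH_{bc},\qquad
\cH_{\rm PS}=\cH_0\otimes\cH_{\rm ex}\otimes\wh\cH_{\rm ex},
\end{equation}
where $\cH_0$ describes the bosons and $(S,\wh S)$.

To control $L_{\rm mix}$, define a charge $K$ which is $+1$ on $T$ and
$\lambda_c$, $-1$ on $\Pi$ and $w_c$, and zero on all other fields. On the
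ghosts it is half the ghost number plus a boost, so it respects the constraint.
Define $\wh K$ similarly. Every term of $L_{\rm mix}$ has negative $K+\wh K$,
while the other terms of~\eqref{eq:split} conserve both charges.

The linearized left BRST charge is
\begin{equation}
\label{eq:Q}
\oint\lambda d=\oint(\lambda_c\Pi-\lambda_s\chi).
\end{equation}
It acts only on $\cH_{\rm ex}$, and it commutes with $K$ and with $Spin(8)$.
These symmetries can therefore be used to regulate the zero modes.

\subsection{Partition function of the pure spinors}
\label{sec:ghost}

Let $\mu$ run over the sixteen weights of $\lambda$, and give the component
$\lambda^\mu$ the fugacity $\ee^{m_0+\mu\cdot m}$, where $m=(m_1,\dots,m_5)$.
Let $Z_\lambda(m_0,m)$ be the supertrace of $q^{L_0}$ over the ghost states with
these fugacities. We normalize it symmetrically, so that the lowest state
contributes $q^{-11/12}\ee^{4m_0}$. The function $\vartheta$ used below is the
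character of one fermionic first order pair, given in~\eqref{eq:theta}.

We take the following properties of the ghost system from the literature. They
are all that we use about it.
\begin{itemize}
\item[(a)] The states are graded by $L_0$ and ghost number, with finite
dimensional pieces. The Lorentz currents commute with ghost number and have
level $-3$, where a real fermion in the vector representation has
level~$1$~\cite{B00,Nek,AABN}.
\item[(b)] $Z_\lambda$ is meromorphic in $\ee^{m_0}\in\mathbb{C}^*$, and
\begin{equation}
\label{eq:flow}
Z_\lambda(m_0+\log q,m)=q^2\ee^{4m_0}Z_\lambda(m_0,m).
\end{equation}
This is spectral flow for the ghost number current, whose level is $-4$. It is
also the composition of the field-antifield and $*$-conjugation symmetries
of~\cite{AABN}.
\item[(c)] For generic $m$, the only singularities are simple poles at
$\ee^{m_0+\mu\cdot m}\in q^{\mathbb{Z}}$, where $\lambda^\mu$ has a zero mode.
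Near $m_0=-\mu\cdot m$,
\begin{equation}
\label{eq:pole}
Z_\lambda=\frac{1}{\vartheta(m_0+\mu\cdot m)
\prod_{\mu'}\vartheta((\mu'-\mu)\cdot m)}+\text{regular},
\end{equation}
where $\mu'$ runs over the ten weights that differ from $\mu$ by two signs.
These are the poles of the fixed point formula~\cite{BN,AABN}. The divergence
comes from large $\lambda^\mu$, where the cone is smooth and the ten ratios
$\lambda^{\mu'}/\lambda^\mu$ are free fields.
\end{itemize}
The fixed point formula and the two symmetries are the rules by which
$Z_\lambda$ is computed level by level in~\cite{AABN}.

It will now be shown that (b) and (c) imply the formula of~\cite{ELS},
\begin{equation}
\label{eq:E6}
Z_\lambda=\frac{\cN(m_0,m)}{\prod_\mu\vartheta(m_0+\mu\cdot m)},\qquad
\cN=\frac1{\eta^{6}}\sum_{(j,r)\in\Gamma}\varepsilon_j\,
q^{j^2/24+r^2/2}\,\ee^{jm_0+r\cdot m}.
\end{equation}
Here $\varepsilon_j=0,-1,+1$ for $j\equiv0,1,2\pmod3$, and
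\[
\Gamma=\{(j,r):\ j\in\mathbb{Z},\ r\in D_5+j\mu_0\},\qquad
\mu_0=\half(1,1,1,1,1).
\]
With the inner product $jj'/12+r\cdot r'$, this is the weight lattice of $E_6$.
We will also show that the numerator factorizes when $m_5=2m_0$:
\begin{equation}
\label{eq:lc}
\cN\big|_{m_5=2m_0=v}=\vartheta(2v)\prod_{i=1}^4\vartheta(s_i),\qquad
s_i\equiv m_i-\Sigma,\quad\Sigma\equiv\half(m_1+\dots+m_4).
\end{equation}

\paragraph{Value at $m_0=0$}
For even $j$, the terms $j$ and $-j$ involve the same coset of $D_5$ and have
opposite $\varepsilon_j$, so they cancel. For odd $j$, Euler's
identity~\eqref{eq:euler} gives
\[
\sum_{j\equiv3\ (4)}\varepsilon_jq^{j^2/24}=\eta,\qquad
\sum_{j\equiv1\ (4)}\varepsilon_jq^{j^2/24}=-\eta .
\]
Hence
\begin{equation}
\label{eq:N0}
\cN(0,m)=\frac1{\eta^5}\Bigl(\sum_{r\in D_5-\mu_0}-\sum_{r\in D_5+\mu_0}\Bigr)
q^{r^2/2}\ee^{r\cdot m}=\prod_{i=1}^5\vartheta(m_i),
\end{equation}
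where the last step uses the series in~\eqref{eq:theta}.

\paragraph{Reflections}
For each weight $\mu$, the vector $(3,-\mu)$ lies in $\Gamma$ and has squared
length $2$. Its product with $(j,r)\in\Gamma$ is $-j-\mu\cdot(r-j\mu)$, which is
an integer because $r-j\mu\in D_5$. The reflection in this vector therefore
preserves $\Gamma$, the length and $j$ mod $3$. Letting it act on the fugacities
instead, we get
\begin{equation}
\label{eq:refl}
\cN(m_0,m)=\cN\Bigl(\tfrac14(m_0+\mu\cdot m),\ m+(3m_0-\mu\cdot m)\mu\Bigr).
\end{equation}
Combining this with~\eqref{eq:N0} gives
\begin{equation}
\label{eq:wall}
\cN(m_0,m)=\prod_{i=1}^5\vartheta(m_i+4\mu_im_0)
\qquad\text{if}\quad m_0+\mu\cdot m=0 .
\end{equation}

\paragraph{Proof of~\eqref{eq:E6}}
Under $m_0\to m_0+\log q$, relabelling $j\to j-12$ shows that $\cN$ is
multiplied by $q^{-6}\ee^{-12m_0}$. By~\eqref{eq:quasi} the denominator is
multiplied by $q^{-8}\ee^{-16m_0}$. So the right hand side of~\eqref{eq:E6}
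satisfies (b), and it has no poles other than those allowed by (c).

Besides $\mu$ and the ten $\mu'$, there are five weights $\mu^{(i)}$, which
agree with $\mu$ only in the $i$-th entry. At $m_0=-\mu\cdot m$ one has
\[
m_0+\mu^{(i)}\cdot m=2\mu_i\,(m_i+4\mu_im_0).
\]
Since $\vartheta$ is odd and $\prod_i2\mu_i=1$, these five factors of the
denominator cancel~\eqref{eq:wall} exactly. What remains is~\eqref{eq:pole}.

The difference of the two sides of~\eqref{eq:E6} is thus holomorphic on
$\mathbb{C}^*$ and obeys~\eqref{eq:flow}. Its Laurent coefficients satisfy
$f_n=q^{2-n}f_{n-4}$. If one of them were non-zero, a subsequence would grow
faster than any exponential as $n\to+\infty$, and the series would diverge. So
the difference vanishes.

\paragraph{Proof of~\eqref{eq:lc}}
Put $m_5=2m_0=v$ and apply~\eqref{eq:refl} with $\mu=\mu_0$. The new arguments
are
\[
m_0'=\tfrac14(v+\Sigma),\qquad m_i'=m_i+\half(v-\Sigma)\quad(i=1,\dots,5).
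\]
They satisfy $m_0'+\mu\cdot m'=0$ for $\mu=\half(-1,-1,-1,-1,1)$,
so~\eqref{eq:wall} applies. Its five arguments are $m_i'-2m_0'=s_i$ for
$i\le4$, and $m_5'+2m_0'=2v$. This proves~\eqref{eq:lc}.

\subsection{Partition function of the extra sector}
\label{sec:extra}

\paragraph{Character}
The zero modes of $\chi$ make a plain supertrace over $\cH_{\rm ex}$ vanish,
while those of $\lambda$ make it diverge. We regulate both with the BRST
invariant insertion $\ee^{vK}g$, where $g\in Spin(8)$ is generic. Since
$\lambda_s$ has $K=0$, we also insert $\ee^{\zeta K'}$ with $\zeta<0$, where
$K'$ is $+1$ on $\lambda_s$, $-1$ on $w_s$ and zero otherwise. This last factor
does not commute with~\eqref{eq:Q}. It only serves to sum the series, and it is
removed first. So we define
\begin{equation}
\label{eq:bracket}
\langle Y\rangle=\lim_{\zeta\to0}\,
\Str_{\cH_{\rm ex}}\bigl(q^{L_0}\ee^{vK}\ee^{\zeta K'}g\,Y\bigr).
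\end{equation}

Let $m_1,\dots,m_4$ be the Cartan parameters of $g$. The other fugacities are
related by $v=m_0+\half m_5$ and $\zeta=m_0-\half m_5$, and the eigenvalues of
$g$ on $\mathbf 8_s$ are $\ee^{\pm s_i}$. The eight pairs $(T,\Pi)$ cancel the
eight factors with $\mu_5=\half$ in the denominator of~\eqref{eq:E6}. The eight
fermions $\chi$ form four first order pairs and contribute
$\prod_i\vartheta(s_i)$. The character of the extra sector is therefore
\begin{equation}
\label{eq:Zex}
Z_{\rm ex}=\cN(m_0,m)\prod_{i=1}^4
\frac{\vartheta(s_i)}{\vartheta(\zeta+s_i)\,\vartheta(\zeta-s_i)} .
\end{equation}
It is analytic near $\zeta=0$ as long as no $\ee^{s_i}$ equals one.
Using~\eqref{eq:lc} we find
\begin{equation}
\label{eq:char}
\langle1\rangle=\vartheta(2v).
\end{equation}
All dependence on $g$ has cancelled. The result is the supertrace of
$q^{L_0}\ee^{vK}$ over $\cH_{bc}$, if $K$ is defined there to be twice the ghost
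number.

Nothing is hidden at the non-generic $g$. To see this, write
$\cN=\cN|_{\zeta=0}+O(\zeta)$ in~\eqref{eq:Zex}. The first part gives a function
on the Cartan torus that is bounded uniformly in small $\zeta<0$. Near $s_i=0$,
the second part is at most a constant times
$|\zeta|\prod_i|s_i|/(|s_i|^2+\zeta^2)$, and similarly near the other zeros of
$\vartheta(s_i)$. Its integral is $O(|\zeta|\log^4|\zeta|)$. Hence
$Z_{\rm ex}\to\vartheta(2v)$ in $L^1$ of the torus, and~\eqref{eq:char} also
holds weight by weight.

\paragraph{Coupling to the connection}
By~\eqref{eq:Lex}, the Hamiltonian of the extra sector is $L_0+V(\tau)$, where
$V$ is linear in $A$ and in the total $\mathfrak{so}(8)$ current $\cJ$. The
three eight dimensional representations of $\mathfrak{so}(8)$ have the same
index. So $\chi$, $(T,\Pi)$ and the ghosts have levels $1$, $2$ and $-3$, and the
total level is zero:
\begin{equation}
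\label{eq:loop}
[\cJ_n(\mathsf a),\cJ_k(\mathsf b)]=\cJ_{n+k}([\mathsf a,\mathsf b]),
\qquad\mathsf a,\mathsf b\in\mathfrak{so}(8)_{\mathbb C}.
\end{equation}
We claim that
\begin{equation}
\label{eq:vanish}
\langle\cJ_{n_1}(\mathsf a_1)\cdots\cJ_{n_l}(\mathsf a_l)\rangle=0
\qquad\text{for all }l\ge1 .
\end{equation}

The proof is by induction on $l$, using the familiar recursion for torus
correlators~\cite{EO,Zhu}. If all $n_i$ vanish, the left hand side is a
derivative of~\eqref{eq:char} with respect to $g$, and so is zero. A single
non-zero mode changes $L_0$ and has no trace. This settles $l=1$.

Now let $l\ge2$ and suppose that some mode is non-zero. Because~\eqref{eq:loop}
has no central term, reordering the factors changes the product only by products
of $l-1$ currents. These do not contribute, by the induction hypothesis. We may
therefore take the product to be $\cJ_n(\mathsf a)Y$ with $n\ne0$. The currents
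commute with $K$ and $K'$, and by (a) the supertrace is cyclic on each graded
piece. Moving $\cJ_n$ around it and then reordering gives
\[
\langle\cJ_n(\mathsf a)Y\rangle
=q^{-n}\langle Y\cJ_n(\Ad_g\mathsf a)\rangle
=q^{-n}\langle\cJ_n(\Ad_g\mathsf a)Y\rangle .
\]
The operator $1-q^{-n}\Ad_g$ is invertible, since $\Ad_g$ is unitary and
$|q|<1$. This proves~\eqref{eq:vanish}.

The inverse is bounded uniformly in $n\neq 0$. The same recursion at $\zeta\ne0$
thus bounds the traces uniformly in the mode numbers, and the limit $\zeta\to0$
commutes with sums over the Fourier modes of a smooth $A$.

\subsection{Comparison of one-loop corrections}
\label{sec:compare}

Both theories have chiral fermions, so a comparison presupposes a common choice
of local counterterms. We quantize both on the flat cylinder in the same adapted
frames, with the same regularization and counterterms for the common sector
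$\cH_0$. The choice of adapted frame does not affect the comparison. The extra
sector has level zero, so the whole anomaly under a change of adapted frame
comes from $(S,\wh S)$ and is shared by the two theories.

\paragraph{Partition function}
Let $U_{\rm PS}$, $U_{\rm GS}$ and $U_0$ be the evolution operators over a time
$\tau_1$ on $\cH_{\rm PS}$, $\cH_{\rm GS}$ and $\cH_0$. Let
\[
R=\ee^{-\beta L_0-\hat\beta\wh L_0}\,\ee^{vK+\hat v\wh K},\qquad
\operatorname{Re}\beta>0,\quad\operatorname{Re}\hat\beta>0,
\]
act on the extra sectors or on the $bc$ sectors. Denote by $\Str_{\rm ex}$ and
$\Str_{bc}$ the partial supertraces over these sectors, the first being summed
as in~\eqref{eq:bracket}. Our main result is the following.

\medskip
\noindent\emph{Let the ghosts be quantized according to} (a)--(c). \emph{In any
bosonic type II supergravity background, around any solution
obeying~\eqref{eq:reg}, and for generic $g$ and $\wh g$,}
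\begin{equation}
\label{eq:main}
\boxed{\ \Str_{\rm ex}\bigl(R\,g\,\wh g\;U_{\rm PS}\bigr)
=\vartheta(2v|q)\,\vartheta(2\hat v|\hat q)\;U_0
=\Str_{bc}\bigl(R\,U_{\rm GS}\bigr)\ }
\end{equation}
\emph{as operators on $\cH_0$, where $q=\ee^{-\beta-\ii\tau_1}$ and
$\hat q=\ee^{-\hat\beta-\ii\tau_1}$. The identity holds to all orders of the
Dyson series in $A$, $\wh A$ and $L_{\rm mix}$.}
\medskip

The second equality holds because the $bc$ ghosts are free. For the first,
use~\eqref{eq:split} to expand $U_{\rm PS}$ around
$U_0\,\ee^{-\ii\tau_1(L_0+\wh L_0)}$ in the vertices $V$, $\wh V$ and
$L_{\rm mix}$. A term containing $L_{\rm mix}$ has negative $K+\wh K$. These
charges act only on the sectors being traced, so its partial supertrace is zero.
Every other term is $U_0$ times a left and a right moving product of currents,
and by~\eqref{eq:vanish} it contributes only if both products are empty. That
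one term is given by~\eqref{eq:char}, which completes the proof.

For a rigid string no expansion in $A$ is needed. Every element of $Spin(8)$ is
conjugate to the exponential of a Cartan element, so a periodic and
$\tau$-independent change of adapted frame makes $A$ a constant in the Cartan
subalgebra. Its whole effect is then to shift the parameters $m_i$ of $g$, on
which~\eqref{eq:char} does not depend.

The contributions are summarized in table~\ref{tab}. Taking the trace
of~\eqref{eq:main} over $\cH_0$, with any common treatment of its zero modes,
gives the equality of the one-loop partition functions. The ghost zero modes are
absorbed by applying $-\half\partial_v$ at $v=0$, which turns $\vartheta(2v)$
into the usual factor $\eta^2$. The proof is unchanged if operators on $\cH_0$
are inserted at intermediate times. So the two quadratic theories also have the
same correlation functions of the bosons and of $(S,\wh S)$.

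\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|ccc}
 & Bosons and $S,\wh S$ & $\chi,\ T,\ \Pi$ & Ghosts\\\hline
Green-Schwarz & $U_0$ & -- & $\vartheta(2v)$\\
Pure spinor & $U_0$ & $F$ & $\vartheta(2v)/F$
\end{tabular}
\caption{Contributions for a constant connection, with
$F=\prod_{i=1}^4\vartheta(s_i)\prod_{\mu_5=1/2}\vartheta(m_0+\mu\cdot m)$ and
$m_5=2m_0=v$. The last two columns show the left movers only. The pure spinors
contribute like twelve bosonic pairs and one fermionic pair.}
\label{tab}
\end{table}

\paragraph{Energies}
For a rigid string the evolution operator is $\ee^{-\ii\tau_1H_2}$.
Equation~\eqref{eq:main} holds for all $\tau_1$, and it holds weight by weight
by subsection~\ref{sec:extra}. So in both formalisms the spectrum of $H_2$,
counted with signs, is that of the common sector combined with that of free $bc$
ghosts. In particular, the lowest level of the extra sectors that survives this
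counting is $\frac1{12}+\frac1{12}$, the zero-point energy of the $bc$ ghosts,
whatever the holonomy. By~\eqref{eq:EH}, the one-loop corrections $\Delta E$ at
fixed $J_i$ that are obtained from the two partition functions are equal.

A similar statement applies to solutions that are only periodic up to an
isometry, such as pulsating strings. The little group is simply connected, so
the adapted frames can be chosen to have the same periodicity. If $\tau_1$ is
the period, the trace of~\eqref{eq:main} is the fluctuation factor through which
one-loop effects enter the semiclassical quantization condition~\cite{DHN}. That
condition is therefore the same in the two formalisms.

\section{Conclusion}
\label{sec:concl}

We have shown that the Green-Schwarz and pure spinor superstrings have the same
one-loop partition function in every bosonic type II supergravity background,
around every closed string solution obeying~\eqref{eq:reg}. The steps were
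these.
\begin{enumerate}
\item The null vectors $e_\pm$ reduce the left and right Lorentz groups to
$Spin(8)\ltimes\mathbb{R}^8$. Neither the induced metric nor the Ramond-Ramond
bispinor has to be inverted.
\item Half of the BRST invariant momenta have exactly the Green-Schwarz action.
Their couplings to the other fields carry negative charge and drop out of
traces.
\item The other fermions and the constrained ghosts together have the character
of the $bc$ system, at all levels and for any $Spin(8)$ holonomy.
\item Their current algebra has level zero, which extends this equality to
arbitrary connections.
\item For any rigid string, the one-loop corrections to the spacetime energy
agree.
\end{enumerate}

The result has limits that should be kept in mind. Properties (a)--(c) were
taken as the quantization rules for the ghosts, and we have not rederived them
from the \v{C}ech description of the curved $\beta\gamma$ system. We compared
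graded traces, and did not construct an isomorphism of BRST cohomologies. Open
strings and Euclidean worldsheets of other topologies were not considered.

The main open problem is the comparison at two loops. There $e_\pm$ fluctuate,
and the vertices include terms of positive charge $K$, so $L_{\rm mix}$ no longer
drops out. It would be interesting to see whether the level zero algebra and the
identity~\eqref{eq:lc} still organize the cancellations.

\appendix
\section{Appendix: Notation and conventions}

\subsection*{Worldsheet}
The worldsheet is a flat Lorentzian cylinder with $\sigma\sim\sigma+2\pi$ and
$\partial_\pm=\half(\partial_\tau\pm\partial_\sigma)$. Right movers carry hats.
The operator $L_0$ is the free Hamiltonian of the chiral sector in question,
including its Casimir energy, and $[L_0,\cJ_n]=-n\cJ_n$. Charges are ordered
symmetrically. The overall sign of $(-1)^F$ on fermionic zero modes is a
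convention, which we fix so that a first order pair contributes $+\vartheta$.

\subsection*{Spinors and weights}
\begin{itemize}
\item The $\gamma_a$ are symmetric $16\times16$ matrices and
$\rho_\pm=e_\pm^a\gamma_a$. The chirality of the hatted spinors distinguishes
type IIA from type IIB and is never used. In each sector, $\mathbf 8_c$ denotes
the kernel of $\rho_\pm$.
\item The weights of $\lambda$ are $\mu=\half(\pm1,\dots,\pm1)$ with an even
number of minus signs. Those with $\mu_5=\half$ belong to $\mathbf 8_c$. Those
with $\mu_5=-\half$ belong to $\mathbf 8_s$, and for them
$m_0+\mu\cdot m=\zeta\pm s_i$.
\item $D_5$ is the lattice of vectors in $\mathbb{Z}^5$ whose entries have an
even sum.
\end{itemize}

\subsection*{Theta functions}
For $|q|<1$ we write $\vartheta(u)=\vartheta(u|q)$. Euler's identity and
Jacobi's triple product read
\begin{align}
\eta&=q^{1/24}\prod_{n\ge1}(1-q^n)
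=\sum_{j\equiv11\ (12)}q^{j^2/24}-\sum_{j\equiv7\ (12)}q^{j^2/24}
\qquad(j\in\mathbb{Z}),\label{eq:euler}\\
\vartheta(u)&=q^{1/12}(\ee^{-u/2}-\ee^{u/2})
\prod_{n\ge1}(1-q^n\ee^{u})(1-q^n\ee^{-u})\nonumber\\
&=\frac1\eta\sum_{r\in\mathbb{Z}+1/2}(-1)^{r+1/2}q^{r^2/2}\ee^{ru}.
\label{eq:theta}
\end{align}
They imply
\begin{equation}
\label{eq:quasi}
\vartheta(-u)=-\vartheta(u),\qquad
\vartheta(u+\log q)=-q^{-1/2}\ee^{-u}\vartheta(u),\qquad
\vartheta'(0)=-\eta^2 .
\end{equation}

\end{document}
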